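\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbs}{\mathbb{S}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\down}{\nabla}
\newcommand{\up}{\Delta}
\newcommand{\ov}{\overline}
\newcommand{\NAR}{\operatorname{NAR}}
\newcommand{\NOR}{\operatorname{NOR}}
\newcommand{\ntog}{\operatorname{NTog}}

\title[Antichain and order toggling via linked labelings]{A short proof of the equivalence of noncommutative antichain and order toggling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E18, 06A07, 12E15}
\keywords{antichain, birational rowmotion, noncommutative algebra, toggle group, transfer map}

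\begin{document}

\begin{abstract}
The labelings of a finite poset by elements of a skew field carry two families of toggles, one lifted from order ideals and one from antichains. Joseph and Roby proved that a transfer map induces an explicit isomorphism between the two toggle groups, and that it carries antichain rowmotion to order rowmotion.

We derive all of this from one elementary lemma. To each subset of the poset we attach a relation between pairs of labelings. Adding an element to the subset corresponds to an antichain toggle on the first labeling, and also to an order toggle on the second. The proof uses no commutation relations among toggles, and it gives each identity at every labeling where its two sides are defined.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Rowmotion} is a permutation of the antichains, or equivalently of the order ideals, of a finite poset $P$~\cite{BS,SW}. In either form it factors into local moves called \emph{toggles}. Order-ideal toggles are applied from the top of $P$ to the bottom~\cite{CF}, whereas Striker's antichain toggles~\cite{Str} are applied from the bottom to the top~\cite{J}. Einstein and Propp~\cite{EP} lifted order toggles to the piecewise-linear and birational realms, and expressed rowmotion there through Stanley's transfer map~\cite{Sta}. Joseph~\cite{J} found formulas that translate each kind of toggle into a product of toggles of the other kind, in the combinatorial and piecewise-linear realms.

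The main result of Joseph and Roby~\cite{JR} is that this translation remains valid for labelings by a field, and even by a skew field. The two toggle groups are therefore isomorphic, and the two rowmotion maps are conjugate compositions of transfer maps. Through this result, the periodicity theorem of Grinberg and Roby for rectangles~\cite{GR} passes from order rowmotion to antichain rowmotion.

The proof in~\cite[\S5]{JR} starts with a long computation that translates an order toggle. It continues with a rewriting lemma for products of toggles, an induction that translates an antichain toggle, and an induction for antichain rowmotion; order rowmotion needs an induction of its own. Johnson and Liu~\cite[\S2.3]{JL} later proved the conjugacy of the two rowmotion maps directly, for positive real labels, by examining each element at the moment it is toggled. Their argument concerns complete sweeps through the poset. For the translation of individual toggles over a skew field, we know of no earlier proof other than the original one.

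Our aim is to obtain the whole result from two computations at a single element. For each subset $Q\subseteq P$ we define what it means for two labelings to be \emph{linked along $Q$}. The cases $Q=\varnothing$ and $Q=P$ are the two transfer maps. Lemma~\ref{lem:main} says that an element $v$ can be added to $Q$ by toggling either labeling at $v$. The three parts of the theorem then come from three choices of $Q$: the elements covered by $v$, the elements below $v$, and all of $P$.

The two computations have precedents. Splitting a sum over maximal chains at the toggled element is done in~\cite[Lemma~5.19]{JR} and in~\cite{JL}. That order toggling turns the gap below a label into the gap above it is familiar from toggleability statistics~\cite{DHPP} and, noncommutatively, from~\cite{GR}. For rowmotion alone, our argument amounts to a noncommutative form of those in~\cite{EP,JL}. The passage through intermediate objects resembles the ``deformotion'' of Thomas and Williams~\cite{TW}, and transfer maps applied on only part of a poset occur in the theory of marked poset polytopes~\cite{FFLP}. What we add is the linking relation, which lets the same two computations deliver the isomorphism of toggle groups as well.

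Section~\ref{sec:background} collects the definitions, and Section~\ref{sec:iso} states and proves the theorem. Section~\ref{sec:other} comments on zero labels and on other realms. No result from the papers above is used in the proof.

\section{Toggling and rowmotion in the noncommutative realm}\label{sec:background}

The maps in this section are those of~\cite[\S5]{JR}, where the order toggles are credited to Grinberg.

\subsection{Labelings and partial maps}

Fix a finite poset $P$, a skew field $\bbs$ containing an infinite field $\ff$, and a nonzero central element $C\in\bbs$. We write $\ov{z}$ for $z^{-1}$. Cover relations $\lessdot$ are taken in the poset $\widehat P$ obtained by adjoining a minimum $\widehat0$ and a maximum $\widehat1$ to $P$.

A \textbf{labeling} is an element of $X=(\bbs\setminus\{0\})^P$. The formulas below define \textbf{partial maps} $X\dashrightarrow X$: a map is defined at a labeling when no zero is inverted and no zero label is produced. (Allowing zero labels would add nothing; see Remark~\ref{rem:zero}.) Compositions are read from right to left, and are defined where each step is defined.

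\subsection{Transfer maps}

For $g\in X$ and $x\in P$, consider the sums over saturated chains
\[
a_x(g)=\sum_{\widehat0\lessdot y_1\lessdot\cdots\lessdot y_k\lessdot x} g(y_k)\cdots g(y_1),
\qquad
b_x(g)=\sum_{x\lessdot y_1\lessdot\cdots\lessdot y_k\lessdot\widehat1} g(y_k)\cdots g(y_1),
\]
where $k\geq0$ and an empty product is $1$. The first involves only labels strictly below $x$, and the second only labels strictly above $x$.

\begin{defn}
The \textbf{complement}, \textbf{inverse down transfer}, and \textbf{inverse up transfer} are
\[
(\Theta g)(x)=C\,\ov{g(x)},\qquad
(\down^{-1}g)(x)=g(x)\,a_x(g),\qquad
(\up^{-1}g)(x)=b_x(g)\,g(x).
\]
We abbreviate $\Theta\circ\up^{-1}$ to $\Phi$.
\end{defn}

Sorting chains by the element adjacent to $x$ gives
\begin{equation}\label{eq:rec}
a_x(g)=\sum_{y\lessdot x}(\down^{-1}g)(y),\qquad
b_x(g)=\sum_{y\gtrdot x}(\up^{-1}g)(y),
\end{equation}
where a term indexed by $\widehat0$ or $\widehat1$ is read as $1$. With the same convention, the inverse partial maps are therefore
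$(\down f)(x)=f(x)\cdot\ov{\sum_{y\lessdot x}f(y)}$ and
$(\up f)(x)=\ov{\sum_{y\gtrdot x}f(y)}\cdot f(x)$.

\subsection{Order toggles}

For $f\in X$ and $x\in P$, set
\[
L_x(f)=\sum_{y\lessdot x}f(y),\qquad R_x(f)=\sum_{y\gtrdot x}\ov{f(y)},
\qquad\text{where now } f\big(\widehat0\big)=1,\quad f\big(\widehat1\big)=C.
\]

\begin{defn}
The \textbf{order toggle} $T_v$ and the \textbf{order elggot} $E_v$ change only the label at $v\in P$, according to
\[
(T_vf)(v)=L_v(f)\cdot\ov{f(v)}\cdot\ov{R_v(f)},\qquad
(E_vf)(v)=\ov{R_v(f)}\cdot\ov{f(v)}\cdot L_v(f).
\]
\end{defn}

Neither $L_v$ nor $R_v$ involves the label at $v$. Hence $f'=T_vf$ and $f=E_vf'$ both say that $f,f'\in X$ agree away from $v$, that $R_v(f)\neq0$, and that
\begin{equation}\label{eq:T}
f'(v)\,R_v(f)\,f(v)=L_v(f).
\end{equation}
In particular $E_v=T_v^{-1}$.

\subsection{Antichain toggles}

\begin{defn}
The \textbf{antichain toggle} $\tau_v$ and the \textbf{antichain elggot} $\e_v$ change only the label at $v\in P$, according to
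\begin{align*}
(\tau_vg)(v)&=C\cdot\ov{\textstyle\sum g(y_{c-1})\cdots g(y_1)\,g(y_k)\cdots g(y_c)},\\
(\e_vg)(v)&=C\cdot\ov{\textstyle\sum g(y_c)\cdots g(y_1)\,g(y_k)\cdots g(y_{c+1})}.
\end{align*}
Each sum runs over the maximal chains $y_1\lessdot\cdots\lessdot y_k$ of $P$ through $v$, and $c$ is the index with $y_c=v$.
\end{defn}

The parts of a chain below and above $v$ can be chosen independently, so the two sums equal $a_v(g)b_v(g)g(v)$ and $g(v)a_v(g)b_v(g)$. Hence $g'=\tau_vg$ and $g=\e_vg'$ both say that $g,g'\in X$ agree away from $v$ and that
\begin{equation}\label{eq:tau}
g'(v)\,a_v(g)\,b_v(g)\,g(v)=C.
\end{equation}
In particular $\e_v=\tau_v^{-1}$.

\subsection{Rowmotion and the toggle groups}\label{ss:groups}

\begin{defn}
For $Q\subseteq P$, choose a linear extension $(x_1,\dots,x_k)$ of $Q$ and put
\[
\tau_Q=\tau_{x_k}\cdots\tau_{x_1},\qquad T_Q=T_{x_1}\cdots T_{x_k}.
\]
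\textbf{Antichain rowmotion} is $\NAR=\tau_P$, and \textbf{order rowmotion} is $\NOR=T_P$.
\end{defn}

Our arguments apply to every choice of linear extensions, so we need not check that the choice is immaterial.

To speak of groups of partial maps one needs a convention, which~\cite[Remark~5.5]{JR} leaves informal. Consider all compositions of the toggles, $\Theta$, $\down$, $\up$, and their inverses. Their domains are closed under preimages by such compositions, and also under intersection, since $w^{-1}w$ is the identity on the domain of $w$. If we identify two compositions that agree on one of these domains, we therefore obtain a group. No domain is empty, because all the maps restrict to birational automorphisms over the infinite field $\ff(C)$. When $\bbs$ is a field, the identification is just equality of birational maps. The \textbf{toggle groups} $\ntog_A(P)$ and $\ntog_O(P)$ are the subgroups generated by the $\tau_v$ and by the $T_v$, respectively.

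\section{Equivalence of antichain and order toggling}\label{sec:iso}

\subsection{The isomorphism of toggle groups}

\begin{defn}
For $v\in P$, let $V=\{x\in P: x\lessdot v\}$ and $J=\{x\in P:x<v\}$. Define
\[
T_v^*=\tau_V^{-1}\,\tau_v\,\tau_V,\qquad \tau_v^*=T_J\,T_v\,T_J^{-1},
\]
and let $E_v^*$ and $\e_v^*$ be their respective inverses. (In~\cite{JR}, $T_J$ is called $\eta_v$.)
\end{defn}

\begin{thm}[{\cite[Theorems 5.12, 5.20, 5.23, 5.26]{JR}}]\label{thm:main}
Let $v\in P$. The diagram
\[
\begin{tikzcd}[column sep=large]
X \arrow[r,dashed,"\alpha"] \arrow[d,dashed,"\Phi"'] & X \arrow[d,dashed,"\Phi"]\\
X \arrow[r,dashed,"\beta"'] & X
\end{tikzcd}
\]
commutes when $(\alpha,\beta)$ is any of the following pairs:
\begin{enumerate}
\item[(i)] $(T_v^*,T_v)$ or $(E_v^*,E_v)$;
\item[(ii)] $(\tau_v,\tau_v^*)$ or $(\e_v,\e_v^*)$;
\item[(iii)] $(\NAR,\NOR)$.
\end{enumerate}
Moreover,
\[
\NAR=\down\circ\Theta\circ\up^{-1},\qquad
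\NOR=\Theta\circ\up^{-1}\circ\down,\qquad
\NAR\circ\down=\down\circ\NOR.
\]
Each identity holds at every labeling where both of its sides are defined.
\end{thm}

\begin{cor}[{\cite[Corollary 5.25]{JR}}]
The assignment $\tau_v\mapsto\tau_v^*$ extends to an isomorphism $\ntog_A(P)\to\ntog_O(P)$, whose inverse sends $T_v$ to $T_v^*$. It takes $\NAR$ to $\NOR$, so these two maps have the same order.
\end{cor}

\begin{proof}
By (ii), conjugation by $\Phi$ sends $\tau_v$ to $\tau_v^*\in\ntog_O(P)$. By (i), conjugation by $\Phi^{-1}$ sends $T_v$ to $T_v^*\in\ntog_A(P)$. The last assertion is (iii).
\end{proof}

Taking $\bbs$ to be a field gives the birational statements in~\cite[\S3]{JR}. The proof of Theorem~\ref{thm:main} rests on one definition and one lemma.

\subsection{Linked labelings}

\begin{defn}
Let $Q\subseteq P$. Labelings $g$ and $f$ are \textbf{linked along $Q$}, written $g\sim_Q f$, if
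\begin{align}
g(x)\,a_x(g)&=f(x) &&\text{for all }x\in Q,\tag{$\mathrm D_x$}\\
f(x)\,R_x(f)\,g(x)&=1 &&\text{for all }x\in P\setminus Q.\tag{$\mathrm U_x$}
\end{align}
\end{defn}

Condition $(\mathrm D_x)$ says that $f$ agrees with $\down^{-1}g$ at $x$. Condition $(\mathrm U_x)$, multiplied on the left by $C\,\ov{f(x)}$, says that $h=\Theta f$ satisfies
\[
h(x)=\Big(\sum_{y\gtrdot x}h(y)\Big)g(x),\qquad\text{where } h\big(\widehat1\big)=1.
\]
By~\eqref{eq:rec}, this is the recursion that determines $\up^{-1}g$ from the top down. Consequently
\begin{equation}\label{eq:ends}
g\sim_\varnothing f\iff f=\Phi g,\qquad\qquad g\sim_P f\iff g=\down f.
\end{equation}

\begin{lem}\label{lem:main}
Let $f,g\in X$ and $v\in P$, and let $Q\subseteq P$ contain no element $\geq v$.
\begin{enumerate}
\item[(a)] If $\tau_vg$ is defined, then
\[
g\sim_Q f\iff \tau_vg\sim_{Q\cup\{v\}}f.
\]
\item[(b)] If $T_vf$ is defined and $Q$ contains every element of $P$ covered by $v$, then
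\[
g\sim_Q T_vf\iff g\sim_{Q\cup\{v\}}f.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $g'=\tau_vg$. Since $Q$ has no element above $v$, the conditions at elements $x\neq v$ do not involve $g(v)$. They are thus the same on both sides, and we may assume that they hold. They include $(\mathrm U_x)$ for all $x>v$, so $\up^{-1}g$ and $\Theta f$ agree above $v$. Then $b_v(g)=C\,R_v(f)$ by~\eqref{eq:rec}, and~\eqref{eq:tau} becomes
\[
g'(v)\,a_v(g')\cdot R_v(f)\,g(v)=1.
\]
Hence $f(v)R_v(f)g(v)=1$ if and only if $g'(v)a_v(g')=f(v)$. These are the conditions at $v$ on the two sides.

(b) Put $f'=T_vf$. Since the elements of $P$ covered by $v$ lie in $Q$, the conditions at elements $x\neq v$ do not involve $f(v)$. Again we may assume that they hold. They include $(\mathrm D_x)$ for all $x\lessdot v$ in $P$. Then $a_v(g)=L_v(f)$ by~\eqref{eq:rec}, and~\eqref{eq:T} becomes
\[
a_v(g)=f'(v)\,R_v(f')\cdot f(v).
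\]
Hence $f'(v)R_v(f')=\ov{g(v)}$ if and only if $g(v)a_v(g)=f(v)$. These are the conditions at $v$ on the two sides.
\end{proof}

\begin{ex}
Let $P=\{x,y,z\}$ with $x\lessdot z$ and $y\lessdot z$, and let $f$ have labels $p,q,r$ at $x,y,z$, where $p+q\neq0$. The table shows the labeling $g$ linked to $f$ along four subsets.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
Q & g(x) & g(y) & g(z)\\ \hline
\varnothing & r\,\ov p & r\,\ov q & C\,\ov r\\
\{x\} & p & r\,\ov q & C\,\ov r\\
\{x,y\} & p & q & C\,\ov r\\
P & p & q & r\,\ov{(p+q)}
\end{array}
\]
One can move from each row to the next by applying $\tau_x$, $\tau_y$, $\tau_z$ in turn, as in part (a). One can also do so by making the substitutions $p\mapsto\ov p\,r$, $q\mapsto\ov q\,r$, $r\mapsto C(p+q)\ov r$ in turn. These are $T_x$, $T_y$, $T_z$, as in part (b).
\end{ex}

\subsection{From single toggles to the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
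Build up a subset $Q$ from $\varnothing$ by adding its elements in the order of a linear extension. Lemma~\ref{lem:main}(a) applies at every step, and so does Lemma~\ref{lem:main}(b) if $Q$ is an order ideal. This gives the first two equivalences below. The third is part (a) followed by part (b). Each holds whenever the labelings in it are defined.
\begin{align}
g\sim_\varnothing f&\iff \tau_Qg\sim_Q f &&\text{for every }Q\subseteq P,\label{eq:A}\\
g\sim_\varnothing T_Qf&\iff g\sim_Q f &&\text{for every order ideal }Q,\label{eq:O}\\
g\sim_Q f&\iff \tau_vg\sim_Q T_vf &&\text{for $Q=V$ and for $Q=J$.}\label{eq:X}
\end{align}

(i) Suppose $g'=T_v^*g$ and $f'=T_vf$, so that $\tau_Vg'=\tau_v\tau_Vg$. By \eqref{eq:A}, \eqref{eq:X}, and \eqref{eq:A},
\[
g\sim_\varnothing f\iff \tau_Vg\sim_V f\iff \tau_Vg'\sim_V f'\iff g'\sim_\varnothing f'.
\]

(ii) Suppose $g'=\tau_vg$ and $f'=\tau_v^*f$, so that $f=T_Jh$ and $f'=T_JT_vh$ for some $h\in X$. By \eqref{eq:O}, \eqref{eq:X}, and \eqref{eq:O},
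\[
g\sim_\varnothing f\iff g\sim_J h\iff g'\sim_J T_vh\iff g'\sim_\varnothing f'.
\]

In both cases \eqref{eq:ends} shows that $f=\Phi g$ if and only if $f'=\Phi g'$. The forward implication is the claim for the toggles, and the backward implication is the claim for the elggots.

(iii) For $Q=P$, the equivalences \eqref{eq:A} and \eqref{eq:O} read, by~\eqref{eq:ends},
\[
f=\Phi g\iff \NAR g=\down f,\qquad\qquad \NOR f=\Phi g\iff g=\down f.
\]
Thus $\NAR g=\down\Phi g$ whenever $\NAR g$ and $\Phi g$ are defined, and $\NOR f=\Phi\down f$ whenever $\NOR f$ and $\down f$ are defined. It follows that
\[
\Phi\NAR g=\Phi\down\Phi g=\NOR\Phi g
\qquad\text{and}\qquad
\NAR\down f=\down\Phi\down f=\down\NOR f,
\]
in each case whenever the two outer terms are defined.
\end{proof}

\section{Zero labels and other realms}\label{sec:other}

\begin{remark}\label{rem:zero}
One could work on all of $\bbs^P$ and ask only that no zero be inverted. If both sides of an identity in Theorem~\ref{thm:main} are defined in this weaker sense, then no zero label occurs at any stage, so the theorem still applies.

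Indeed, $\Phi$ neither accepts nor returns a zero label, and $\down$, $\tau_x$, $\e_x$ neither create nor remove one. An order toggle or elggot at $x$ creates a zero only if $L_x$ vanishes on its input. In $\NOR f$ that sum is $L_x(f)$, which $\down$ inverts; in the diagram for (iii), $\NAR g=\down f$ by~\eqref{eq:A}, so the same applies. A zero created by $T_J^{-1}$ would later be inverted by $T_J$, and $T_J$ meets the same sums $L_x$ as $T_J^{-1}$ did. Finally, in (i) and (ii) the input of $\tau_v^{\pm1}$ is linked along $V$ or $J$ to the input of $T_v^{\pm1}$. So $L_v$ equals $a_v$, a factor of the sum that $\tau_v^{\pm1}$ inverts.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:main} never subtracts. With ``nonzero'' read as ``invertible'' in the definitions, it applies unchanged to labelings by the units of any ring or semiring, provided $C$ is a central unit. Over the tropical semifield $(\mathbb R,\max,+)$, with $C$ the real number $1$, all the maps are defined everywhere. The theorem then gives the piecewise-linear identities that go back to~\cite{EP,J}.
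\end{remark}

\end{document}
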